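\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{Arithmetical incompleteness of provability logic for finite extensions of bounded arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cl}{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PA}{\mathbf{PA}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\CL}{\mathbf{CL}}
\newcommand{\CLM}{\mathbf{CLM}}
\newcommand{\IL}{\mathbf{IL}}
\newcommand{\ILP}{\mathbf{ILP}}
\newcommand{\ILM}{\mathbf{ILM}}
\newcommand{\ILW}{\mathbf{ILW}}
\newcommand{\Sb}{\mathbf{S}^1_2}
\newcommand{\IO}{\mathbf{I}\Delta_0+\Omega_1}
\newcommand{\EA}{\mathbf{I}\Delta_0+\exp}
\newcommand{\PL}{\mathsf{PL}}
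\newcommand{\Prf}{\mathrm{Prf}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Sh}{\mathrm{Short}}
\newcommand{\Spl}{\mathrm{Spl}}
\newcommand{\Ros}{\mathrm{Ros}}
\newcommand{\NS}{\mathbf{NS}}
\newcommand{\NR}{\mathbf{NR}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\gn}[1]{\ulcorner #1 \urcorner}

\begin{document}

\maketitle

\begin{abstract}
We study Solovay's arithmetical completeness theorem in the absence of exponentiation.
Assuming that $\NEXP$ contains an $\EXP$-bi-immune set, we construct a true sentence $A$ such that the provability logic of the finitely axiomatized theory $\Sb + A$, with its usual provability predicate, properly contains $\GL$.
The same holds over $\IO$ under a quantitative form of Pudl\'ak's conjecture on finite consistency statements.
It follows that none of the logics $\CL$, $\CLM$, $\IL$, $\ILM$, $\ILP$ and $\ILW$ is arithmetically complete for these theories.
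Under the same hypotheses, the provability logics of $\Sb$ and $\IO$ themselves depend on the polynomial-time predicate that defines their axioms.
\end{abstract}

\section{Introduction}

This paper addresses the question of whether Solovay's arithmetical completeness theorem holds for all sound theories containing bounded arithmetic.
We give a negative answer under a hypothesis from complexity theory.

Solovay \cite{Sol76} proved that the modal principles of provability verifiable in Peano Arithmetic $\PA$ are exactly the theorems of $\GL$.
De Jongh, Jumelet and Montagna \cite{dJJM91} showed that the theorem holds for all $\Sigma_1$-sound r.e.\ extensions of $\EA$.
The arithmetical completeness theorems for interpretability and partial conservativity are built on it.
They are due to Berarducci \cite{Ber90} and Shavrukov \cite{Sha88} for $\ILM$, to Visser \cite{Vis90} for $\ILP$, and to H\'ajek and Montagna \cite{HM90} and Ignatiev \cite{Ign91} for conservativity.
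These theorems motivate the study of $\CL$, $\CLM$, $\IL$, $\ILM$, $\ILP$ and $\ILW$, for which Iwata and Kurahashi \cite{IK21} proved topological strong completeness.
On the arithmetical side, however, all of them concern theories in which exponentiation is total.

The arithmetization of syntax does not need exponentiation.
The logic $\GL$ is already sound for Buss's theory $\Sb$ \cite{Bus86} and for $\IO$ \cite{WP87}.
Whether it is complete for such theories is a long-standing problem (see Beklemishev and Visser \cite{BV06}).
Berarducci and Verbrugge \cite{BV93} obtained partial positive results by realizing a restricted class of finite Kripke frames in $\IO$.
Verbrugge and Visser \cite{VV94} showed that, unless $\mathsf{NP} = \mathsf{coNP}$, this theory does not prove the completeness principle for witness comparisons on which Solovay's argument relies.
Thus the known proof breaks down, but the theorem might still have a different proof.
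We know of no earlier example, even a conditional one, of a sound finitely axiomatized extension of $\Sb$ whose provability logic differs from $\GL$.

We construct such an example.
Suppose that $\NEXP$ contains an $\EXP$-bi-immune set, which is the almost-everywhere form of $\EXP \neq \NEXP$.
Then there is a true sentence $A$ such that $\Sb + A$ verifies a modal principle in one variable that is not a theorem of $\GL$ (Theorem \ref{Main}).
The language is that of arithmetic, the provability predicate is the usual one, and $\Sb + A$ is provably equiconsistent with $\Sb$.
An analogous result holds over $\IO$.
The hypotheses cannot be removed without solving an open problem in bounded arithmetic, as explained in Section \ref{Concl}.
We do not determine the provability logic of $\Sb$ or $\IO$ with the usual axiomatization.

The sections are arranged as follows.
Section \ref{Prelim} fixes the modal principles, the facts on bounded arithmetic and the hypotheses.
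In Section \ref{Pairs}, we introduce inseparable pairs of sentences and derive their existence from the hypotheses.
In Section \ref{MT}, we turn an inseparable pair into the axiom $A$ and prove the main theorem.
Section \ref{Pres} treats the provability logics obtained by changing only the formula that defines the axioms of $\Sb$ or $\IO$.

\section{Preliminaries}\label{Prelim}

The three subsections below deal with modal logic, bounded arithmetic and complexity theory, in this order.

\subsection{Two modal principles}

For $\GL$ and its Kripke semantics, see Boolos \cite{Boo93}.
We write $\Box^n$ for $n$ consecutive boxes.

\begin{defn}
We define the following formulas in one variable $p$.
\begin{itemize}
\item $\Spl(p)$ is the conjunction of
\begin{align*}
& \Box\Box\bot \to \Box p \lor \Box \neg p, \tag{a}\\
& \Box(\Box p \to \Box\bot) \lor \Box(\Box\neg p \to \Box\bot) \to \Box\Box\bot. \tag{b}
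\end{align*}
\item $\Ros(p)$ is $\Box p \lor \Box \neg p \to \Box\bot$.
\item $\NS$ is $\Box\Spl(p) \to \Box^4\bot$, and $\NR$ is $\Box\Ros(p) \to \Box\Box\bot$.
\end{itemize}
\end{defn}

The formula $\Ros(p)$ is the conclusion of the formalized Rosser theorem.
The formula $\Spl(p)$ says that $\Box\Box\bot$ splits into the two cases $\Box p$ and $\Box\neg p$, and that neither case can be refuted from $\neg\Box\bot$ unless $\Box\Box\bot$ holds.
The names $\NS$ and $\NR$ stand for ``no splitting'' and ``no Rosser sentence''.

\begin{prop}\label{NonThm}
Neither $\NS$ nor $\NR$ is a theorem of $\GL$.
\end{prop}
\begin{proof}
For $\NS$, take the transitive closure of the tree
\[
w_0 \, R \, w_1 \, R \, w_2, \qquad w_2 \, R \, a_0 \, R \, b_0, \qquad w_2 \, R \, a_1 \, R \, b_1,
\]
and let $p$ hold only at $b_0$.
The points $a_i$ and $b_i$ satisfy $\Box\Box\bot$ and $\Box p \lor \Box\neg p$.
At $w_1$ and $w_2$, the antecedents of (a) and (b) are false.
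So $w_0$ satisfies $\Box\Spl(p)$, but not $\Box^4\bot$.

For $\NR$, take a root whose only immediate successor has two leaves above it, and let $p$ hold at exactly one leaf.
The root satisfies $\Box\Ros(p) \land \neg\Box\Box\bot$.
\end{proof}

The logics $\CL$, $\CLM$, $\IL$, $\ILM$, $\ILP$ and $\ILW$ are defined in \cite[Section 2.3]{IK21}.
Reading $\varphi \rhd \psi$ as $\Box(\varphi \to \psi \lor \Diamond\psi)$ turns all their axioms into theorems of $\GL$.
This gives the following well-known fact.

\begin{fact}\label{Conserv}
Each of these six logics is conservative over $\GL$.
\end{fact}

\subsection{Bounded arithmetic}

Our references are Buss \cite{Bus86} and H\'ajek and Pudl\'ak \cite[Chapter V]{HP93}.
We write $|x|$ for the binary length of $x$, and $\|x\|$ for the length of $|x|$.
Numerals $\overline{n}$ are binary and syntax is coded efficiently.
Polynomial-time functions and predicates are represented by their usual definitions in $\Sb$.
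A \textit{$\Sigma$-formula} is a formula $\exists w\, \theta(w, \vec{x})$ with $\theta$ a polynomial-time predicate.

\begin{defn}[Base theories]
A \textit{base theory} is a theory $B = B_0 + \pi$, where:
\begin{itemize}
\item $B_0$ is either $\Sb$ with a fixed finite axiomatization, or $\IO$ with its usual axiomatization;
\item $\pi$ is a true sentence $\forall x\, \theta(x)$ with $\theta$ a polynomial-time predicate.
\end{itemize}
We say that $B$ is \textit{based on} $B_0$.
The sentence $\pi$ may be omitted, so $\Sb$ and $\IO$ are base theories.
\end{defn}

Throughout the paper, $B$ is a base theory and $\Prf_B(y,u)$ is its usual proof predicate.
We write $\Box_B\varphi$ for $\exists y\, \Prf_B(y, \gn{\varphi})$ and $\Con_B$ for $\neg\Box_B\bot$.
A dotted variable $\dot{x}$ under a box stands for the numeral of $x$.
We put
\[
B^+ := B + \neg\Box_B\Box_B\bot.
\]
The theory $B^+$ is sound and proves $\Con_B$.

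For $T = B + A$ with $A$ a sentence, let $\Box_T\varphi$ be $\Box_B(A \to \varphi)$.
By the formalized deduction theorem, this is provably equivalent to the usual provability predicate of $T$.
A \textit{realization} assigns arithmetical sentences to propositional variables and translates $\Box$ by $\Box_T$.
The \textit{provability logic} $\PL(T)$ consists of the modal formulas all of whose realizations are provable in $T$.

\begin{fact}[Buss \cite{Bus86}; Wilkie and Paris \cite{WP87}]\label{Sigma}
For every $\Sigma$-formula $\sigma(x)$, the theory $B$ proves $\sigma(x) \to \Box_B\sigma(\dot{x})$.
The required proof is computed from $x$ and a witness of $\sigma(x)$ by a polynomial-time function, provably in $B$.
Consequently, $B$ verifies the derivability conditions and L\"ob's theorem for $\Box_T$, and $\GL \subseteq \PL(T)$.
\end{fact}

The next fact comes from Solovay's method of shortening cuts.

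\begin{fact}[See \cite{WP87, Vis93}]\label{Small}
$B \vdash \forall x\, \Box_B \exists z\, (\dot{x} \leq \|z\|)$.
\end{fact}

\begin{fact}[Small reflection (Pudl\'ak \cite{Pud86}; Verbrugge and Visser \cite{VV94})]\label{Refl}
For every sentence $\chi$,
\[
B \vdash \forall t\, \Box_B \bigl( \exists y \leq \dot{t}\ \Prf_B(y, \gn{\chi}) \to \chi \bigr).
\]
\end{fact}

For $\IO$, this is the theorem of \cite{VV94}.
For a finitely axiomatized $B$, it is the formalization of Pudl\'ak's construction of short proofs of finite consistency statements, applied to $B + \neg\chi$ (see also \cite{Vis93}).
The additional axiom $\pi$ is handled by the deduction theorem.

\begin{fact}[Parikh \cite{Par71}; Buss \cite{Bus86}]\label{Wit}
Suppose that $B \vdash \forall x, w\, \exists z\, \theta(x,w,z)$, where $\theta$ is a polynomial-time predicate.
\begin{enumerate}
\item For some $c \in \mathbb{N}$, the theory $B$ proves that $z$ can be chosen with $|z| \leq (|x| + |w| + 2)^c$.
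\item If $B$ is based on $\Sb$, then $B \vdash \theta(x,w,f(x,w))$ for some polynomial-time function $f$.
\end{enumerate}
\end{fact}

The following general form of Solovay's theorem is needed only in Section \ref{Pres}.

\begin{fact}[Solovay \cite{Sol76}; Visser \cite{Vis84}; de Jongh, Jumelet and Montagna \cite{dJJM91}]\label{Solovay}
If $T = B + A$ contains $\EA$ and proves no sentence $\Box_T^n\bot$, then $\PL(T) = \GL$.
\end{fact}

\subsection{The hypotheses}

An \textit{exponential formula of exponent $k \geq 1$} is a $\Sigma$-formula
\[
r(x) \ \equiv\ \exists w\, \bigl( x \leq |w| \land \|w\| \leq x^k \land \rho(x,w) \bigr),
\]
where $\rho$ is a polynomial-time predicate.
Its witnesses have length less than $2^{x^k}$.
For every $H \in \NEXP$, there is such a formula with $1^x \in H \iff r(x)$ for all large $x$.

Our results use either of the following two hypotheses.

\begin{description}
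\item[(E)] Some $H \in \NEXP$ is \textit{$\EXP$-bi-immune}, that is, neither $H$ nor its complement has an infinite subset in $\EXP$.
\item[(K$_B$)] There is an exponential formula $r(x)$, of exponent $k$, such that for all large $x$, neither $r(\overline{x})$ nor $\neg r(\overline{x})$ has a $B^+$-proof of length at most $2^{x^{k+2}}$.
\end{description}

Hypothesis (E) follows, by Mayordomo \cite{May94} and padding, from Lutz's hypothesis that $\mathsf{NP}$ does not have p-measure zero.

Hypothesis (K$_B$) is a quantitative form of a conjecture of Pudl\'ak \cite{Pud86} and Kraj\'{\i}\v{c}ek and Pudl\'ak \cite{KP89} (see also \cite{Pud17}).
It holds if there are $\varepsilon > 0$ and a consistent theory $S$ with a polynomial-time set of axioms such that, for all large $n$, every $B^+$-proof of ``$S$ has no proof of $\bot$ of length at most $\overline{n}$'' has length at least $2^{n^\varepsilon}$.
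In that case, let $k = 1$ and let $\rho(x,w)$ say that $w$ contains an $S$-proof of $\bot$.

\section{Inseparable pairs of sentences}\label{Pairs}

The next definition isolates the failure of witness comparison that we shall exploit.

\begin{defn}[Inseparable pairs]\label{Sep}
Let $\delta_0$ and $\delta_1$ be sentences.
Two $\Sigma$-sentences $\gamma_0$ and $\gamma_1$ \textit{separate} $(\delta_0, \delta_1)$ over $B$ if $B$ proves the following:
\begin{description}
\item[(S1)] $\gamma_0 \land \gamma_1 \to \Box_B\bot$;
\item[(S2)] $\Box_B\delta_i \to \delta_0 \lor \delta_1 \lor \Box_B(\Con_B \to \delta_{1-i}) \lor \gamma_i$, for $i = 0, 1$.
\end{description}
The pair $(\delta_0, \delta_1)$ is \textit{inseparable} over $B$ if no $\Sigma$-sentences separate it.
\end{defn}

Conditions (S1) and (S2) are always met by the two Rosser sentences that say which of $\delta_0$ and $\delta_1$ has the smaller proof.
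With exponentiation, these sentences are equivalent to $\Sigma$-sentences.
An inseparable pair shows that, without exponentiation, no $\Sigma$-sentences can take their place.

We now construct a candidate.
Fix an exponential formula $r(x)$ of exponent $k$, given by $\rho$.
Fix also a sentence $h$ such that $V := \PA + \pi + h$ is consistent.
Let $e(x)$ be the bounded formula ``$x$ is the least $V$-proof of $\bot$''.
Note that $x \leq |t| \land e(x)$ is a polynomial-time predicate of $x$ and $t$.

\begin{defn}\label{Delta}
Let $D(x)$ be $e(x) \land \exists z\, (x^{k+2} \leq \|z\|)$.
Using the fixed point lemma for $\delta_0$, we choose sentences such that $B$ proves
\begin{align*}
\delta_0 & \leftrightarrow \exists x\, \bigl( D(x) \land (\Box_B\bot \lor \neg\exists y\, \Sh(x,y)) \bigr), \\
\delta_1 & \leftrightarrow \exists x\, \bigl( D(x) \land r(x) \bigr),
\end{align*}
where $\Sh(x,y)$ is $\|y\| \leq x^{k+1} \land \Prf_B(y, \gn{\Con_B \to \delta_0})$.
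\end{defn}

The sentence $\delta_0$ is a version of the finite G\"odel sentence used by Parikh \cite{Par71} and Pudl\'ak \cite{Pud86}.
The two sentences become provable for different reasons.
For $\delta_0$, it is enough that long proofs are available.
For $\delta_1$, a much shorter proof suffices if one has a witness of $r(x)$.

\begin{lem}\label{DeltaProp}
The following are provable in $B$ under the assumption $x \leq |t| \land e(x)$.
\begin{enumerate}
\item $\delta_0 \lor \delta_1 \to \exists z\, (x^{k+2} \leq \|z\|)$.
\item $\Box_B(\delta_1 \leftrightarrow r(\dot{x}))$.
\item $x^{k+1} < \|t\| \to \Box_B\delta_0$.
\item $\Sh(x,y) \to \Box_B\Box_B\bot$.
\end{enumerate}
\end{lem}
\begin{proof}
We argue in $B$.
Clause 1 holds because at most one number satisfies $e$.

By Fact \ref{Sigma} we have $\Box_B e(\dot{x})$, and then $\Box_B D(\dot{x})$ by Fact \ref{Small}.
The uniqueness of a number satisfying $e$ is also provable.
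This gives Clause 2, together with
\begin{equation}\label{d0}
\Box_B\bigl( \delta_0 \leftrightarrow \Box_B\bot \lor \neg\exists y\, \Sh(\dot{x}, y) \bigr).
\end{equation}

For Clause 3, suppose $x^{k+1} < \|t\|$.
Then it is provable that every $y$ with $\Sh(\dot{x},y)$ satisfies $y \leq \dot{t}$.
Fact \ref{Refl}, applied to the sentence $\Con_B \to \delta_0$, yields
\[
\Box_B\bigl( \Con_B \land \exists y\, \Sh(\dot{x},y) \to \delta_0 \bigr).
\]
By (\ref{d0}), the negation of this antecedent also provably implies $\delta_0$.
Hence $\Box_B\delta_0$.

For Clause 4, suppose $\Sh(x,y)$.
By Fact \ref{Sigma} and (\ref{d0}), we have $\Box_B(\delta_0 \to \Box_B\bot)$.
The proof $y$ itself shows $\Box_B(\Con_B \to \delta_0)$.
Together these give $\Box_B\Box_B\bot$.
\end{proof}

The next lemma shows that a separation of this pair would let $B^+$ decide an instance of $r$ too quickly.

\begin{lem}\label{Fast}
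Suppose that some $\Sigma$-sentences separate $(\delta_0, \delta_1)$ over $B$.
Let $M$ be a model of $V + \neg\Con_V$, and let $m \in M$ satisfy $e(m)$.
Then the following hold in $M$.
\begin{enumerate}
\item One of $r(\overline{m})$ and $\neg r(\overline{m})$ has a $B^+$-proof of length at most $2^{m^{k+2}}$.
\item If $B$ is based on $\Sb$, then a standard Turing machine outputs such a proof on input $1^m$ within $2^{m^{k+2}}$ steps.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\gamma_i \equiv \exists z\, g_i(z)$ be the separating sentences, with $g_i$ polynomial-time.

\begin{cl}\label{Cl1}
For some $x_0 \in \mathbb{N}$, the theory $B^+$ proves
$\gamma_0 \land x \geq \overline{x_0} \land e(x) \to \neg r(x)$.
\end{cl}
\begin{proof}[Proof of Claim \ref{Cl1}]
Arguing in $B$, assume
\begin{equation}\label{hyp}
x \leq |w| \land e(x) \land \|w\| \leq x^k \land \rho(x,w).
\end{equation}
Then $r(x)$ holds, so $\Box_B\delta_1$ by Fact \ref{Sigma} and Lemma \ref{DeltaProp}.2.
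By (S2) for $i = 1$ and Lemma \ref{DeltaProp}.1, there is a $z$ such that
\begin{equation}\label{three}
x^{k+2} \leq \|z\| \ \lor\ \Prf_B(z, \gn{\Con_B \to \delta_0}) \ \lor\ g_1(z).
\end{equation}

Thus $B$ proves that (\ref{hyp}) implies the existence of a $z$ with (\ref{three}).
By Fact \ref{Wit}.1 and $x \leq |w|$, there is a constant $c \geq 1$ such that, provably in $B$, we can take $|z| \leq (|w|+2)^c$.
Put $x_0 := 2c+1$.
For $x \geq x_0$ we obtain
\[
\|z\| \leq c\,(x^k+1) + 1 \leq x^{k+1}.
\]
So the first disjunct of (\ref{three}) is false.
The second implies $\Sh(x,z)$, and hence $\Box_B\Box_B\bot$ by Lemma \ref{DeltaProp}.4.
The third implies $\gamma_1$.
Therefore
\[
B \vdash x \geq \overline{x_0} \land e(x) \land r(x) \to \Box_B\Box_B\bot \lor \gamma_1.
\]
The claim follows, since $B^+$ refutes $\gamma_0 \land \gamma_1$ by (S1).
\end{proof}

Next we use (S2) for $i = 0$.
By Clauses 1, 2 and 3 of Lemma \ref{DeltaProp}, the theory $B$ proves that if $x \leq |t| \land e(x)$ and $x^{k+1} < \|t\|$, then there is a $z$ such that
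\begin{equation}\label{three2}
x^{k+2} \leq \|z\| \ \lor\ \Prf_B(z, \gn{\Con_B \to r(\dot{x})}) \ \lor\ g_0(z).
\end{equation}

Now work in $M$, which is a model of $B$.
Since $V$ is consistent, $m$ is nonstandard.
Take $x = m$ and a number $t$ with $|t| = 2^{m^{k+1}}$.
By Fact \ref{Wit}.1, there is a $z$ satisfying (\ref{three2}) whose length is bounded by a standard power of $|t|$.
Then $\|z\| < m^{k+2}$, so the first disjunct is false.
We distinguish the two remaining cases.

If $z$ is a $B$-proof of $\Con_B \to r(\overline{m})$, then it extends to a $B^+$-proof of $r(\overline{m})$.

If $g_0(z)$ holds, then Fact \ref{Sigma} computes $B$-proofs of $\gamma_0$, $\overline{m} \geq \overline{x_0}$ and $e(\overline{m})$ from $z$, $m$ and $t$.
Combining them with the standard proof given by Claim \ref{Cl1}, we obtain a $B^+$-proof of $\neg r(\overline{m})$.

In both cases, the proof is computed from $m$, $t$ and $z$ by a standard polynomial-time function.
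Its length is therefore at most $2^{d\, m^{k+1}}$ for a standard $d$, which gives Clause 1.
If $B$ is based on $\Sb$, then by Fact \ref{Wit}.2 we can also compute $z$ from $m$ and $t$ by a standard polynomial-time function.
This gives Clause 2.
\end{proof}

\begin{thm}[Existence of inseparable pairs]\label{Exist}
Suppose that {\rm (K$_B$)} holds, or that $B$ is based on $\Sb$ and {\rm (E)} holds.
Then there is an inseparable pair over $B$.
\end{thm}
\begin{proof}
Under (K$_B$), take the formula $r$ given by the hypothesis.
For a suitable $x_1 \in \mathbb{N}$, the following sentence $h$ is true:
\begin{quote}
for all $x \geq x_1$, neither $r(\overline{x})$ nor $\neg r(\overline{x})$ has a $B^+$-proof of length at most $2^{x^{k+2}}$.
\end{quote}

Under (E), take an exponential formula $r$ that describes the unary strings in the bi-immune set $H$.
Let $X^+$ be the set of strings $1^x$ on which one of the first $x$ Turing machines outputs a $B^+$-proof of $r(\overline{x})$ within $2^{x^{k+2}}$ steps.
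Define $X^-$ in the same way with $\neg r(\overline{x})$.
Both sets are in $\EXP$.
Since $B^+$ is sound, up to finitely many strings $X^+$ is contained in $H$ and $X^-$ in the complement of $H$.
So both sets are finite, and for a suitable $x_1 \in \mathbb{N}$ the following sentence $h$ is true:
\begin{quote}
for all $x \geq x_1$, the string $1^x$ is in neither $X^+$ nor $X^-$.
\end{quote}

In either case, $V = \PA + \pi + h$ is sound.
By the second incompleteness theorem, $V + \neg\Con_V$ has a model $M$.
The least $V$-proof $m$ of $\bot$ in $M$ is nonstandard.
If the pair of Definition \ref{Delta} were separable, then Lemma \ref{Fast} would make $m$ a counterexample to $h$ in $M$.
Hence the pair is inseparable.
\end{proof}

The truth of $h$ was used only to ensure that $V$ is consistent.
Thus it is enough that one of the two displayed lower bounds is consistent with $\PA + \pi$.

\section{Arithmetical incompleteness of $\GL$}\label{MT}

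In this section, we show that every inseparable pair yields a sound theory whose provability logic contains $\NS$.

\subsection{The construction of the axiom}

Fix an inseparable pair $(\delta_0, \delta_1)$ over $B$.
We define a sentence $A$ by self-reference.
In this subsection, $T$ denotes $B + A$ and $\Box$ denotes $\Box_T$.
For a sentence $\varphi$, we write $\Spl(\varphi)$ for the realization of $\Spl(p)$ that sends $p$ to $\varphi$.
A \textit{splitting proof for $\varphi$} is a $B$-proof of $A \to \Spl(\varphi)$.
This is a polynomial-time notion, with $\gn{A}$ as a parameter.

\begin{defn}\label{Axiom}
By the fixed point lemma, let $A$ be provably equivalent in $B$ to the conjunction of the following two sentences.
\begin{description}
\item[(A1)] If there are $z$ and a splitting proof $y$ with $y \leq |z|$, then $\Box^3\bot$.
\item[(A2)] For every sentence $\varphi$, if the least splitting proof exists and is a proof for $\varphi$, then
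\[
(\delta_0 \land \Box\neg\varphi \to \Box\bot) \land (\delta_1 \land \Box\varphi \to \Box\bot).
\]
\end{description}
\end{defn}

In (A2), the sentence $\varphi$ occurs only under $\Box$, so quantifying over it needs no truth definition.
As in the constructions of Rosser and Solovay, the axiom reacts to the first proof of a certain form.
The task of (A1) is to make $\NS$ valid.
The task of (A2) is to prevent a splitting proof from actually existing, so that $A$ is true.

\begin{lem}\label{Equi}
$B \vdash \Box\bot \leftrightarrow \Box_B\bot$.
\end{lem}
\begin{proof}
The implication from right to left is clear.
The sentence $\Box\bot$ implies the conclusions of both (A1) and (A2), so $B \vdash \Box_B\bot \to A$.
Since $\Box\bot$ is equivalent to $\Box_B\neg A$, it implies $\Box_B\Con_B$.
By the formalized second incompleteness theorem, it implies $\Box_B\bot$.
\end{proof}

\begin{lem}\label{Valid}
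For every sentence $\varphi$, we have $B \vdash \Box\Spl(\varphi) \to \Box^4\bot$.
\end{lem}
\begin{proof}
We argue in $B$.
If $\Box\Spl(\varphi)$, then there is a splitting proof $y$.
By Fact \ref{Sigma}, it is provable in $B$ that $\overline{y}$ is a splitting proof.
By Fact \ref{Small}, we also have $\Box_B\exists z\, (\dot{y} \leq |z|)$.
So (A1) gives $\Box_B(A \to \Box^3\bot)$, which is $\Box^4\bot$.
\end{proof}

The following lemma is the heart of the proof.

\begin{lem}\label{NoSplit}
There is no sentence $\varphi$ such that $T \vdash \Spl(\varphi)$.
\end{lem}
\begin{proof}
Suppose that a splitting proof exists, and let the least one be a proof for $\varphi$.
Put $\sigma_0 :\equiv \Box\varphi$ and $\sigma_1 :\equiv \Box\neg\varphi$.
These are $\Sigma$-sentences, and
\begin{equation}\label{disj}
B \vdash \sigma_0 \land \sigma_1 \to \Box\bot.
\end{equation}
Since $T \vdash \Spl(\varphi)$, we have
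\begin{align}
T & \vdash \Box\Box\bot \to \sigma_0 \lor \sigma_1, \label{cover}\\
T & \vdash \Box(\sigma_j \to \Box\bot) \to \Box\Box\bot \qquad (j = 0, 1). \label{rosser}
\end{align}
The least splitting proof is a standard number, and $B$ proves that it is the least one.
So Definition \ref{Axiom} reduces to
\begin{equation}\label{Aform}
B \vdash A \leftrightarrow \Box^3\bot \land (\delta_0 \land \sigma_1 \to \Box\bot) \land (\delta_1 \land \sigma_0 \to \Box\bot).
\end{equation}
Fix $i \in \{0,1\}$.

\begin{cl}\label{Cl2}
$B \vdash \Box_B\delta_i \land \neg\delta_0 \land \neg\delta_1 \to \Box\Box\bot \land (\sigma_0 \lor \sigma_1)$.
\end{cl}
\begin{proof}[Proof of Claim \ref{Cl2}]
Argue in $B$ and assume the antecedent.
From $\Box_B\delta_i$ and (\ref{Aform}), we get
\begin{equation}\label{decide}
\Box(\sigma_{1-i} \to \Box\bot).
\end{equation}
We cannot yet apply (\ref{rosser}), because it is a theorem of $T$ and we are arguing in $B$.
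However, we can apply it under $\Box$.
From (\ref{decide}) we get $\Box\Box(\sigma_{1-i} \to \Box\bot)$, and hence $\Box^3\bot$.

Since $\delta_0$ and $\delta_1$ are false, (\ref{Aform}) now shows that $A$ holds.
So all theorems of $T$ are available.
Then (\ref{rosser}) and (\ref{decide}) give $\Box\Box\bot$, and (\ref{cover}) gives $\sigma_0 \lor \sigma_1$.
\end{proof}

\begin{cl}\label{Cl3}
$B \vdash \Box\Box\bot \land \sigma_i \to \Box_B(\Con_B \to \delta_{1-i})$.
\end{cl}
\begin{proof}[Proof of Claim \ref{Cl3}]
First we show
\begin{equation}\label{harmless}
B \vdash \Box\Box\bot \land \sigma_i \land \neg\delta_{1-i} \to A,
\end{equation}
by checking the three conjuncts in (\ref{Aform}).
The conjunct $\Box^3\bot$ follows from $\Box\Box\bot$.
The conjunct $\delta_i \land \sigma_{1-i} \to \Box\bot$ follows from $\sigma_i$ by (\ref{disj}).
The conjunct $\delta_{1-i} \land \sigma_i \to \Box\bot$ follows from $\neg\delta_{1-i}$.

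Now argue in $B$ and assume $\Box\Box\bot \land \sigma_i$.
By Fact \ref{Sigma}, we have $\Box_B(\Box\Box\bot \land \sigma_i)$.
Hence $\Box_B(\neg\delta_{1-i} \to A)$ by (\ref{harmless}).
On the other hand, $\Box\Box\bot$ is the sentence $\Box_B(A \to \Box\bot)$.
By Lemma \ref{Equi}, it gives $\Box_B(A \to \Box_B\bot)$.
Therefore $\Box_B(\neg\delta_{1-i} \to \Box_B\bot)$, as required.
\end{proof}

Claims \ref{Cl2} and \ref{Cl3} together show
\[
B \vdash \Box_B\delta_i \to \delta_0 \lor \delta_1 \lor \Box_B(\Con_B \to \delta_{1-i}) \lor \sigma_{1-i}.
\]
Thus $\gamma_0 :\equiv \sigma_1$ and $\gamma_1 :\equiv \sigma_0$ satisfy (S2).
They satisfy (S1) by (\ref{disj}) and Lemma \ref{Equi}.
This contradicts the inseparability of $(\delta_0, \delta_1)$.
\end{proof}

\subsection{Proofs of the theorems}

We can now assemble the pieces.

\begin{thm}\label{FromPair}
If there is an inseparable pair over $B$, then there is a true sentence $A$ such that $T = B + A$ has the following properties.
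\begin{enumerate}
\item $B$ proves that $T$ is consistent if and only if $B$ is consistent.
\item $\NS \in \PL(T)$, and hence $\PL(T) \supsetneq \GL$.
\end{enumerate}
\end{thm}
\begin{proof}
Take the sentence $A$ of Definition \ref{Axiom}.
By Lemma \ref{NoSplit}, no splitting proof exists.
So (A1) and (A2) are vacuously true, and $A$ is true.
Clause 1 is Lemma \ref{Equi}.
Clause 2 follows from Lemma \ref{Valid}, Fact \ref{Sigma} and Proposition \ref{NonThm}.
\end{proof}

Theorems \ref{Exist} and \ref{FromPair} give our main result.

\begin{thm}[Arithmetical incompleteness theorem]\label{Main}\leavevmode
\begin{enumerate}
\item If $\NEXP$ contains an $\EXP$-bi-immune set, then every base theory based on $\Sb$ has a sound finitely axiomatized extension whose provability logic properly contains $\GL$.
In particular, $\PL(\Sb + A) \supsetneq \GL$ for some true sentence $A$.
\item If {\rm (K$_B$)} holds for $B = \IO$, then $\PL(\IO + A) \supsetneq \GL$ for some true sentence $A$. \qed
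\end{enumerate}
\end{thm}

These theories are sound, so the difference from $\GL$ is not caused by a provable sentence $\Box^n\bot$, as it is for the theories of finite height in \cite{Vis84}.

The formula $\NS$ does not contain $\rhd$.
So Fact \ref{Conserv} yields the following consequence.

\begin{cor}
Let $T$ be one of the theories given by Theorem \ref{Main}.
Read $\Box$ as provability in $T$, and read $\rhd$ as interpretability or as $\Gamma$-conservativity over $T$ for any class $\Gamma$ of sentences.
Then none of $\CL$, $\CLM$, $\IL$, $\ILM$, $\ILP$ and $\ILW$ contains all modal principles verifiable in $T$. \qed
\end{cor}

\section{Presentations of the base theory}\label{Pres}

We now keep the axioms of $B$ fixed and vary the formula that defines them.
By the results of \cite{dJJM91}, for a sound theory containing $\EA$, every elementary definition of the axioms gives $\GL$.
We show that an inseparable pair destroys this invariance.

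\begin{defn}[Presentations]
Let $\beta(v)$ be the usual definition of the axioms of $B$.
A \textit{presentation} of $B$ is a polynomial-time predicate $\tau(v)$ such that $B \vdash \beta(v) \to \tau(v)$ and $\tau$ defines the same set as $\beta$ in $\mathbb{N}$.
Let $\Box_\tau$ be the corresponding provability predicate.
Let $\PL_\tau(B)$ be the set of modal formulas all of whose realizations by $\Box_\tau$ are provable in $B$.
\end{defn}

By Fact \ref{Sigma}, the derivability conditions hold for $\Box_\tau$.
Hence $\GL \subseteq \PL_\tau(B)$.

\begin{thm}\label{NoRosser}
If there is an inseparable pair over $B$, then $\NR \in \PL_\tau(B)$ for some presentation $\tau$ of $B$.
\end{thm}
\begin{proof}
Let $(\delta_0, \delta_1)$ be inseparable.
Neither $\delta_i$ is provable in $B$, since otherwise $\gamma_0 = \gamma_1 = \bot$ would separate the pair.
Write $\varphi^0$ for $\varphi$ and $\varphi^1$ for $\neg\varphi$.

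We define $\tau$ by the fixed point lemma.
Let $\iota$ be $\Box_\tau\bot$, and let $\Ros(\varphi)$ be realized by $\Box_\tau$.
A \textit{Rosser proof for $\varphi$} is a $B$-proof of $\Ros(\varphi)$, where $B$-proofs are still defined by $\beta$.
Let $\tau(v)$ hold if $\beta(v)$ holds or $v$ is one of the following sentences:
\begin{description}
\item[(i)] $\iota \land \overline{y} = \overline{y}$, where $y$ is a Rosser proof;
\item[(ii)] $\varphi^i \land \overline{w} = \overline{w}$, where $i \in \{0,1\}$, $w$ is a $B$-proof of $\delta_i$, and the least Rosser proof is at most $|w|$ and is a proof for $\varphi$.
\end{description}
These conditions use only the code of $\tau$, and they can be checked in polynomial time.

\begin{cl}\label{Cl4}
$B \vdash \Box_\tau\Ros(\varphi) \to \Box_\tau\Box_\tau\bot$ for every sentence $\varphi$.
\end{cl}
\begin{proof}[Proof of Claim \ref{Cl4}]
Argue in $B$, and consider a $\tau$-proof of $\Ros(\varphi)$.
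If all its axioms satisfy $\beta$, then it is a Rosser proof.
Otherwise, one of its axioms is of type (i) or (ii), and again a Rosser proof exists.
So there is an axiom of type (i), and $\Box_\tau\iota$ follows.
\end{proof}

\begin{cl}\label{Cl5}
No Rosser proof exists.
\end{cl}
\begin{proof}[Proof of Claim \ref{Cl5}]
Suppose that $y_0$ is the least Rosser proof and that it is a proof for $\varphi$.
Put $\gamma_i :\equiv \Box_B(\iota \to \neg\varphi^i)$.

Since $B \vdash \Box_B\bot \to \iota$, the sentence $\gamma_0 \land \gamma_1$ implies $\Box_B\Con_B$ in $B$.
It therefore implies $\Box_B\bot$, which is (S1).

For (S2), argue in $B$.
Let $w$ be a $B$-proof of $\delta_i$, and assume $\neg\Box_B\delta_{1-i}$.
We have $y_0 \leq |w|$, because $B$ verifies that none of the finitely many shorter strings is a proof of $\delta_i$.
Thus $\varphi^i \land \overline{w} = \overline{w}$ is an axiom of type (ii), and $\Box_\tau\varphi^i$ holds.
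Since $\Ros(\varphi)$ is a theorem of $B$, we obtain $\Box_\tau\bot$.

By the assumption $\neg\Box_B\delta_{1-i}$, every axiom of type (i) or (ii) is the conjunction of a trivial equation with either $\iota$ or $\varphi^i$.
The formalized deduction theorem then gives $\gamma_i$.

We have shown $B \vdash \Box_B\delta_i \to \Box_B\delta_{1-i} \lor \gamma_i$, which implies (S2).
This contradicts the inseparability of the pair.
\end{proof}

By Claim \ref{Cl5}, there are no axioms of type (i) or (ii) in $\mathbb{N}$.
So $\tau$ is a presentation of $B$, and $\NR \in \PL_\tau(B)$ by Claim \ref{Cl4}.
\end{proof}

In the other direction, a simple device that is probably folklore gives a presentation for which $\GL$ is complete.
It needs no hypothesis.

\begin{prop}\label{Good}
$\PL_\tau(B) = \GL$ for some presentation $\tau$ of $B$.
\end{prop}
\begin{proof}
Let $\xi$ be $\neg\Con_{\PA + \pi}$.
Let $\tau(v)$ hold if $\beta(v)$ holds, or if $v$ is $\exp \land\, \overline{y} = \overline{y}$ for a proof $y$ of $\bot$ in $\PA + \pi$.
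This is a presentation of $B$.

Put $T := B + \exp + \xi$.
This theory contains $\EA$.
The consistent theory $\PA + \pi + \xi$ contains $T$ and, being essentially reflexive, proves $\Box_T\chi \to \chi$ for every sentence $\chi$.
So $T$ proves no sentence $\Box_T^n\bot$, and $\PL(T) = \GL$ by Fact \ref{Solovay}.

Since $\xi$ implies $\Box_B\xi$, the theory $T$ proves $\Box_\tau\chi \leftrightarrow \Box_T\chi$ for every sentence $\chi$.
By induction on modal formulas, corresponding realizations by $\Box_\tau$ and by $\Box_T$ are equivalent in $T$.
Hence $\PL_\tau(B) \subseteq \PL(T) = \GL$.
\end{proof}

\begin{cor}
Under {\rm (E)}, the theory $\Sb$ has two presentations with different provability logics.
Under {\rm (K$_B$)} for $B = \IO$, so does $\IO$. \qed
\end{cor}

\section{Concluding remarks}\label{Concl}

We have shown, under (E), that Solovay's theorem fails for a sound finitely axiomatized extension of $\Sb$.
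Consequently, under (E), no proof of that theorem can apply to all sound finite extensions of $\Sb$.

Some hypothesis appears unavoidable with present methods.
If $\Sb$ proves $\mathsf{P} = \mathsf{NP}$, then it proves induction for bounded formulas and completeness for all $\Sigma_1$ formulas.
Solovay's argument then works for all its sound finite extensions (cf.~\cite{BV93, dJJM91}).
So an unconditional version of Theorem \ref{Main}.1 would show that $\Sb$ does not prove $\mathsf{P} = \mathsf{NP}$, which is an open problem.
Our use of bi-immunity comes from the fact that we cannot control the value of $m$ in Lemma \ref{Fast}.

\begin{prob}
Does $\EXP \neq \NEXP$ suffice for Theorem \ref{Main}.1?
\end{prob}

The proof of Lemma \ref{NoSplit} compares $T$ with the weaker theory $B$, and so it does not apply to $\Sb$ itself.
It does single out a concrete test case for the original problem.

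\begin{prob}
Is there a sentence $\varphi$ such that $\Sb \vdash \Spl(\varphi)$, where $\Box$ is the usual provability predicate of $\Sb$?
\end{prob}

Finally, we have found one new valid principle, but not an axiomatization.
The semantics studied in \cite{IK21} suggests the second half of the following question.

\begin{prob}
Which modal logics are provability logics of sound finite extensions of $\Sb$?
Is each of them complete with respect to a class of scattered spaces?
\end{prob}

\end{document}
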